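# On the decomposition complexity of cartesian and wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decomposition complexity of a metric space is an ordinal that measures how long it takes to cut the space into uniformly bounded pieces. We compute it for the iterated wreath products of $\mathbb Z$ and their cartesian products, answering a question of Guentner, Tessera and Yu. We also show that every countable ordinal is the complexity of a finitely generated group.

## 1 Introduction

The asymptotic dimension of a metric space [Gr] records how many colours are needed to cover it by uniformly bounded pieces, when pieces of the same colour must be far apart. This number is already infinite for the wreath product $\mathbb Z\wr\mathbb Z$.

Guentner, Tessera and Yu [GTY1] extended the notion into the transfinite. Only two colours are allowed, but the pieces may be cut again, at scales chosen by an opponent. If the process can always be brought to an end, the space has *finite decomposition complexity* (FDC). The length of the game is then a countable ordinal, the *complexity* $c(X)$.

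FDC is used in topology: a closed aspherical manifold whose fundamental group has FDC is stably rigid. Countable linear groups and elementary amenable groups have FDC, and the property is closed under extensions and direct unions [GTY1, GTY2].

Much less is known about the ordinal itself. Let $W_1=\mathbb Z$ and $W_{n+1}=W_n\wr\mathbb Z$. Guentner, Tessera and Yu observe that $c(\bigoplus_n W_n)\le\omega^2$, and leave open whether a smaller ordinal suffices [GTY1, end of §2 in the arXiv version]. Zhu and Wu [ZW] ask whether any metric space has exact complexity greater than $\omega$.

We answer both questions. For $n,m\ge1$ we prove
$$c(W_{n+1}^{\,m})=\omega\cdot n+(m-1),\qquad c\Big(\bigoplus_n W_n\Big)=\omega^2 .$$
We then realise every countable ordinal by a finitely generated elementary amenable group, and find the optimal bound on the complexity of a cartesian product.

The proof resembles Vialard's computation of the width of a product of ordinals [V], which suggested seeking lower bounds in products. She obtains upper bounds by slicing. She obtains lower bounds by playing several strategies in succession, each shifted to a copy of its board that is unaffected by the earlier phases. We use no result on well-orderings, but Lemma 3.4 is analogous to her shift, thickness to her self-residuality, and Lemma 3.7 to her combination of strategies.

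The quantity passed from one phase to the next is a cohomological codimension. It is modelled on homological $Z$-sets in infinite-dimensional topology [DW, BCK]. The idea of carrying a cohomological vanishing statement up a transfinite hierarchy appears in Kropholler's work [K].

### 1.1 Outline of the article

Section 2 gives the definitions and treats a first case by hand. Section 3 develops the method for lower bounds.

The next three sections compute complexities: cartesian products in Section 4, wreath products in Section 5, and groups of any prescribed complexity in Section 6. Section 7 applies the results to solvable groups and to the weak version of the hierarchy.

## 2 Preliminaries

### 2.1 The complexity of a metric family

A *family* is a countable collection of metric spaces. We identify a space with a one-element family, and we ignore empty members. A family is *bounded* if its members have uniformly bounded diameter. Products carry the $\ell^1$ metric, and $N_\rho$ denotes the closed $\rho$-neighbourhood.

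A family $\mathcal X$ *coarsely embeds* in $\mathcal Y$ if there are nondecreasing unbounded functions $\rho_-,\rho_+$ such that each $X\in\mathcal X$ has a map $f$ to a member of $\mathcal Y$ with
$$\rho_-(\operatorname{dist}(x,x'))\le\operatorname{dist}(fx,fx')\le\rho_+(\operatorname{dist}(x,x')).$$
A class $\mathfrak P$ of families is *hereditary* if it contains every family that coarsely embeds in one of its members. In that case, if $\mathcal Y\in\mathfrak P$ consists of subsets of some space and $\rho$ is fixed, then any family of subsets of the sets $N_\rho(Y)$, $Y\in\mathcal Y$, is in $\mathfrak P$.

Countable groups carry proper left-invariant metrics, and finitely generated groups carry word metrics. A subgroup coarsely embeds in the ambient group, and a group coarsely embeds in each of its subgroups of finite index.

A *$(d,r)$-decomposition* of $\mathcal X$ over $\mathcal Y$ covers each member of $\mathcal X$ by subspaces belonging to $\mathcal Y$, called *pieces*. Each piece has one of $d+1$ colours, and distinct pieces of the same colour are at distance at least $r$.

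Let $\mathfrak P^{[d]}$ be the class of families that have, for every $r$, a $(d,r)$-decomposition over some family in $\mathfrak P$. It contains $\mathfrak P$. It is hereditary when $\mathfrak P$ is, since decompositions pull back along coarse embeddings (see [NR]).

**Definition 2.1** ([GTY1])**.** Let $\mathfrak D_0$ be the class of bounded families. For $\alpha>0$, let
$$\mathfrak D_{<\alpha}=\bigcup_{\beta<\alpha}\mathfrak D_\beta,\qquad \mathfrak D_\alpha=(\mathfrak D_{<\alpha})^{[1]}.$$
The *complexity* $c(\mathcal X)$ is the least $\alpha$ with $\mathcal X\in\mathfrak D_\alpha$, if there is one.

These classes are hereditary and increase with $\alpha$. The class $\mathfrak D_0^{[d]}$ consists of the families of asymptotic dimension at most $d$.

### 2.2 The game

Definition 2.1 describes a game. In position $(\mathcal X,\alpha)$, the challenger names $r$. The defender replies with a $(1,r)$-decomposition over a family $\mathcal X'$ and an ordinal $\alpha'<\alpha$, and play continues from $(\mathcal X',\alpha')$. The defender wins on reaching a bounded family. He can force this exactly when $\mathcal X\in\mathfrak D_\alpha$.

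**Lemma 2.2.** *Let $r>0$, let $n$ be finite, and let $\lambda$ be a limit ordinal. A family in $\mathfrak D_n$ has a $(2^n-1,r)$-decomposition over a bounded family. A family in $\mathfrak D_{\lambda+n}$ has a $(2^{n+1}-1,r)$-decomposition over a family in $\mathfrak D_{<\lambda}$.*

*Proof.* Play the same $r$ for $n$, respectively $n+1$, rounds. Colour each final piece by the list of colours it received. ∎

### 2.3 Known values

It is noted in [GTY1] that $\mathbb Z^n\in\mathfrak D_n$ and that $c(\bigoplus\mathbb Z)=\omega$. Wu and Chen [WC] proved $c(\mathbb Z\wr\mathbb Z)=\omega$. In both cases the lower bound is the fact that the asymptotic dimension is infinite, and this cannot give more than $\omega$.

To our recollection, [ZW] also asserts that all finite powers of $\mathbb Z\wr\mathbb Z$ lie in $\mathfrak D_\omega$, and deduces that $W_3\in\mathfrak D_{\omega+1}$. We have not re-examined that argument. These assertions are incompatible with our results, so we give a separate elementary proof of the first case in dispute.

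### 2.4 Cartesian product of two groups

**Proposition 2.3.** *If $G_1,G_2$ are finitely generated groups of infinite asymptotic dimension, then $G_1\times G_2\notin\mathfrak D_\omega$. In particular, $(\mathbb Z\wr\mathbb Z)^2\notin\mathfrak D_\omega$.*

*Proof.* View $X=G_1\times G_2$ as the product of two Cayley graphs. Suppose it has a $(1,3)$-decomposition over a family in $\mathfrak D_n$. After shrinking and splitting the pieces, we may assume that they partition $X$ and that each is connected by steps of length at most 2.

Let $T$ be the graph whose vertices are the pieces, two distinct pieces being adjacent when they contain adjacent points. The natural map $\varphi:X\to T$ acts on 1-chains modulo 2.

*The graph $T$ is a tree.* A square of $X$ meets at most two pieces, so $\varphi$ kills its boundary. Hence, for a cycle $z$ of the first factor, $\varphi(z\times\{y\})$ does not depend on $y$. If it were nonzero, one piece would meet $z\times\{y\}$ for every $y$. Then $G_2$ would coarsely embed in that piece, contradicting Lemma 2.2.

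The same holds for the second factor, so $\varphi$ kills every cycle of $X$. Two points of one piece are joined by a path with image zero, so every cycle of $T$ is the image of a cycle of $X$. Thus $T$ is a tree.

*The space $X$ has finite asymptotic dimension.* Root $T$, give each point the depth of its piece, and let $X_i$ be the set of points of depth at most $i$. Fix an integer $R\ge1$. For $x$ of depth in $[kR,(k+1)R)$, let $i(x)$ be the least $i\ge(k-1)R$ such that
$$\operatorname{dist}(x,X_i)\le R\,\big(i-(k-1)R+1\big).$$
Then $0\le i(x)\le\operatorname{depth}(x)$. Let $V(x)$ be the ancestor of $\varphi(x)$ at depth $i(x)$. A shortest path from $x$ to $X_{i(x)}$ ends in $V(x)$, so $x\in N_{2R^2}(V(x))$.

Colour $x$ by the parities of $k$ and $i(x)$. Suppose that $x,x'$ have the same colour and $\operatorname{dist}(x,x')<R$. Their values of $k$ differ by at most one, so they agree. The same then holds for their values of $i$.

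If $V(x)\ne V(x')$, a geodesic from $x$ to $x'$ meets $X_{i-1}$. This gives $\operatorname{dist}(x,X_{i-1})<R$ and $i-1\ge(k-1)R$, contradicting the minimality of $i$.

Grouping points by colour and by $V(x)$ therefore gives a $(3,R)$-decomposition over a family in $\mathfrak D_n$. By Lemma 2.2, $X$ has asymptotic dimension less than $2^{n+2}$, a contradiction. ∎

This argument cannot be iterated, because after one round the pieces are no longer products. We need a quantity that survives any number of rounds.

## 3 Tools for lower bounds

Throughout this section, $\mathfrak P$ is a hereditary class and groups are finitely generated. We write $\Gamma_G$ for a Cayley graph of $G$.

### 3.1 Codimension

A *box* is a product of finitely many Cayley graphs, regarded as a cube complex. The empty product is a point. In a box with $k$ factors, each cell has diameter at most $k$, and balls contain finitely many vertices.

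An $i$-cochain is an arbitrary function from the $i$-cells to $\mathbb F_2$. Cochains of negative degree are zero. The *support* $|\xi|$ is the set of vertices of the cells on which $\xi$ is nonzero.

A countable family $(\xi_n)$ of $i$-cocycles is *$\mathfrak P$-supported* if $\{|\xi_n|\}\in\mathfrak P$. It is *uniformly exact* if there are a constant $\rho$ and cochains $\zeta_n$ with
$$\delta\zeta_n=\xi_n,\qquad|\zeta_n|\subseteq N_\rho|\xi_n|\qquad\text{for all }n.$$
In degree 0 this means that every $\xi_n$ is zero.

**Definition 3.1.** For a box $Y$ and an integer $j\ge0$, we write $\operatorname{codim}_{\mathfrak P}(Y)\ge j$ if, for each $i<j$, every $\mathfrak P$-supported family of $i$-cocycles on $Y$ is uniformly exact.

A round with $d+1$ colours costs at most $d$ units of codimension.

**Lemma 3.2.** *If $\operatorname{codim}_{\mathfrak P}(Y)\ge j+d$, then $\operatorname{codim}_{\mathfrak P^{[d]}}(Y)\ge j$.*

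*Proof.* We use the standard Čech zigzag and keep track of supports.

Let $(\xi_n)$ be a $\mathfrak P^{[d]}$-supported family of cocycles of degree $i<j$. Take a $(d,r)$-decomposition of the supports over a family in $\mathfrak P$, with $r$ larger than the number of factors of $Y$. Shrink the pieces so that those of $|\xi_n|$ partition it. A cell then meets at most $d+1$ of them.

We treat all $n$ simultaneously and drop this index. No constant below depends on $n$.

A *$p$-array* $\eta$ assigns a cochain $\eta_\sigma$ to each set $\sigma$ of $p$ pieces. Thus $\xi$ is a 0-array. An array is *local* if there is $\rho$ such that $|\eta_\sigma|\subseteq N_\rho(V)$ whenever $V\in\sigma$. For a local array, put
$$(b\eta)_\sigma=\sum_{V\notin\sigma}\eta_{\sigma\cup\{V\}},$$
with $b=0$ on 0-arrays. This sum is finite on each cell, because balls are finite and the pieces are disjoint. Both $b$ and $\delta$ preserve locality, and we have $b^2=0$ and $b\delta=\delta b$.

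*Going up.* Call $\eta$ *tight* if $\eta_\sigma(c)\ne0$ implies that the cell $c$ meets $|\xi|$ and meets every $V\in\sigma$. Tight arrays are local. For each cell $c$ meeting $|\xi|$, choose a piece $V(c)$ that it meets. Define
$$(h\eta)_\sigma(c)=\eta_{\sigma\setminus\{V(c)\}}(c)$$
if $V(c)$ is defined and belongs to $\sigma$, and $(h\eta)_\sigma(c)=0$ otherwise. The operators $b,\delta,h$ preserve tightness. Checking separately the cases $V(c)\in\sigma$ and $V(c)\notin\sigma$ gives $bh+hb=\mathrm{id}$ on tight arrays.

Set $\eta^1=h\xi$ and $\eta^{p+1}=h\delta\eta^p$. By induction,
$$b\eta^1=\xi,\qquad b\eta^{p+1}=\delta\eta^p+h\delta b\eta^p=\delta\eta^p .$$
The entries of $\eta^p$ have degree $i+p-1$. Tightness forces $\eta^{d+2}=0$.

*Going down.* Starting from $\zeta^{d+3}=\zeta^{d+2}=0$, we construct local arrays $\zeta^{d+1},\dots,\zeta^1$ such that
$$\delta\zeta^p=\eta^p+b\zeta^{p+1}.$$
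Suppose that $\zeta^{p+1}$ is constructed. The entries of the right-hand side are cocycles, since
$$\delta(\eta^p+b\zeta^{p+1})=b\eta^{p+1}+b(\eta^{p+1}+b\zeta^{p+2})=0.$$
Their degree is at most $i+d<j+d$. By locality, they form a $\mathfrak P$-supported family as $n$ and $\sigma$ vary. They are therefore uniformly exact, which gives a local array $\zeta^p$.

Finally, $\delta(b\zeta^1)=b\eta^1=\xi$, and $b\zeta^1$ is supported in a uniform neighbourhood of $|\xi|$. ∎

### 3.2 Shifting to a copy

Let $W,Y$ be boxes, $\xi$ a cochain on $W\times Y$, and $c$ a finite chain of $W$. Write $\xi/c$ for the cochain $y\mapsto\xi(c\times y)$ on $Y$. Then
$$(\delta\xi)/c=\delta(\xi/c)+\xi/\partial c. \tag{1}$$
To define a cochain $\xi$, we may prescribe $\xi/c$ freely for each cell $c$ of $W$.

**Lemma 3.3.** *Assume $\operatorname{codim}_{\mathfrak P}(Y)\ge j$. Let $(\xi_n)$ be a $\mathfrak P$-supported family of cocycles of degree $i\le j$ on $\Gamma_G\times Y$. Suppose there are a constant $\rho$ and cochains $\zeta_{n,x}$ on $Y$, for $x\in G$, such that*
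$$\delta\zeta_{n,x}=\xi_n/x,\qquad\{x\}\times|\zeta_{n,x}|\subseteq N_\rho|\xi_n|. \tag{2}$$
*Then $(\xi_n)$ is uniformly exact.*

*Proof.* Let $e=\{x,x'\}$ be an edge. By (1), the cochain $\xi_n/e+\zeta_{n,x}+\zeta_{n,x'}$ is a cocycle of degree $i-1<j$. Its support $S$ satisfies $\{x\}\times S\subseteq N_{\rho+1}|\xi_n|$. As $n$ and $e$ vary, these cocycles are therefore $\mathfrak P$-supported. So they have primitives $\zeta_{n,e}$ supported uniformly close to their supports.

Define $\zeta_n$ by $\zeta_n/x=\zeta_{n,x}$ and $\zeta_n/e=\zeta_{n,e}$. Then $\delta\zeta_n=\xi_n$ by (1), and $|\zeta_n|$ lies in a uniform neighbourhood of $|\xi_n|$. ∎

The next lemma lets us replace the factor $\Gamma_G$ by any box that coarsely embeds in $G$, however distorted, while leaving $Y$ untouched.

**Lemma 3.4** (Shift)**.** *Let $W$ be a box whose vertex set coarsely embeds in $G$. If $\operatorname{codim}_{\mathfrak P}(Y)\ge j$ and $\operatorname{codim}_{\mathfrak P}(W\times Y)\ge j+1$, then $\operatorname{codim}_{\mathfrak P}(\Gamma_G\times Y)\ge j+1$.*

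*Proof.* Let $f$ be the embedding, translated so that $f(w_0)=1$ for some vertex $w_0$. Since $W$ carries a path metric, $f$ is $L$-Lipschitz for some $L\ge1$. For $x\in G$, put $f_x(w)=xf(w)$.

Let $(\xi_n)$ be a $\mathfrak P$-supported family of cocycles of degree $i\le j$ on $\Gamma_G\times Y$. We build $i$-cochains $\eta=\eta_{n,x}$ on $W\times Y$ by defining $\eta/c$ by induction on the dimension $q$ of the cell $c$. For every vertex $w$ of $c$, we require
$$\delta(\eta/c)=\eta/\partial c,\qquad\{f_x(w)\}\times|\eta/c|\subseteq N_{\rho_q}|\xi_n|, \tag{3}$$
where $\rho_q$ is independent of $n$, $x$ and $c$.

- For a vertex $w$, put $\eta/w=\xi_n/f_x(w)$.
- For an edge $e=\{w,w'\}$, put $\eta/e=\xi_n/\gamma$, where $\gamma$ is a geodesic from $f_x(w)$ to $f_x(w')$. Then (3) holds with $\rho_1=L$.
- For $q\ge2$, the cochain $\eta/\partial c$ is already defined. It is a cocycle, because $\partial\partial c=0$, and its degree is $i-q+1<j$. Its support $S$ satisfies $\{f_x(w)\}\times S\subseteq N_{\rho_{q-1}+L}|\xi_n|$. As $n,x,c$ vary, these cocycles are therefore uniformly exact. Take their primitives as the cochains $\eta/c$.

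The induction stops at $q=\dim W$. By (1) and (3), each $\eta_{n,x}$ is a cocycle, and $f_x\times\mathrm{id}$ maps its support into a uniform neighbourhood of $|\xi_n|$. The maps $f_x\times\mathrm{id}$ are coarse embeddings with common control functions. Hence $(\eta_{n,x})$ is $\mathfrak P$-supported.

By the hypothesis on $W\times Y$, we can write $\eta_{n,x}=\delta\theta_{n,x}$, with $|\theta_{n,x}|$ in a uniform neighbourhood of $|\eta_{n,x}|$. Put $\zeta_{n,x}=\theta_{n,x}/w_0$. Then
$$\delta\zeta_{n,x}=\eta_{n,x}/w_0=\xi_n/x.$$
Applying the $L$-Lipschitz map $f_x\times\mathrm{id}$ to the inclusion $\{w_0\}\times|\zeta_{n,x}|\subseteq|\theta_{n,x}|$ gives the support condition in (2). Lemma 3.3 concludes the proof. ∎

### 3.3 Combining strategies

**Definition 3.5.** A group $G$ is *$\mathfrak P$-thick* if, for every box $Y$ and every $j\ge0$,
$$\operatorname{codim}_{\mathfrak P}(Y)\ge j\quad\Longrightarrow\quad\operatorname{codim}_{\mathfrak P}(\Gamma_G\times Y)\ge j+1 .$$
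For an ordinal $\alpha\ge1$, it is *$\alpha$-thick* if it is $\mathfrak D_\beta$-thick for all $\beta<\alpha$.

The box $Y$ stands for the factors already used. A thick group supplies one more unit whatever those factors were, which is why its strategy can be combined with others. We record three facts.

- **(T1)** If $G$ is $\mathfrak P$-thick and coarsely embeds in $H$, then $H$ is $\mathfrak P$-thick. This is Lemma 3.4 with $W=\Gamma_G$. In particular, the choice of Cayley graph is irrelevant.
- **(T2)** If $G$ is $\mathfrak P_a$-thick for every $a$, then it is $\bigcup_a\mathfrak P_a$-thick. Indeed, a codimension bound holds for the union exactly when it holds for each $\mathfrak P_a$.
- **(T3)** If $G$ is $\mathfrak P$-thick, then $G\notin\mathfrak P$. To see this, let $Y$ be a point and $j=0$, and consider the constant 0-cocycle 1. In particular, an $\alpha$-thick group is not in $\mathfrak D_{<\alpha}$.

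**Lemma 3.6.** *Every infinite group $G$ is 1-thick.*

*Proof.* Assume $\operatorname{codim}_{\mathfrak D_0}(Y)\ge j$. Let $(\xi_n)$ be cocycles of degree $i\le j$ on $\Gamma_G\times Y$, whose supports have diameter at most an integer $B$.

If $\xi_n/x=0$, put $\zeta_{n,x}=0$. Otherwise choose a geodesic $\gamma$ of length $B+1$ from $x$ to some $x'$, and put $\zeta_{n,x}=\xi_n/\gamma$. Since $\xi_n/x'=0$, condition (2) holds with $\rho=B+1$. Apply Lemma 3.3. ∎

**Lemma 3.7** (Combination)**.** *Let $\mathfrak Q$ be obtained from $\mathfrak P$ by applying successively the operations $[d_1],\dots,[d_s]$, and let $d=d_1+\dots+d_s$. If $G_0,\dots,G_d$ are $\mathfrak P$-thick, then $G_0\times\dots\times G_d$ is $\mathfrak Q$-thick.*

*Proof.* Assume $\operatorname{codim}_{\mathfrak Q}(Y)\ge j$. Since $\mathfrak P\subseteq\mathfrak Q$, we also have $\operatorname{codim}_{\mathfrak P}(Y)\ge j$. Let $W=\Gamma_{G_0}\times\dots\times\Gamma_{G_d}$. Adding its factors one at a time gives
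$$\operatorname{codim}_{\mathfrak P}(W\times Y)\ge j+d+1.$$
Applying Lemma 3.2 a total of $s$ times gives $\operatorname{codim}_{\mathfrak Q}(W\times Y)\ge j+1$. Now apply Lemma 3.4 to the class $\mathfrak Q$ and the group $G_0\times\dots\times G_d$. ∎

**Corollary 3.8.** *If $G_0,\dots,G_m$ are $\alpha$-thick, then their product is $(\alpha+m)$-thick.*

*Proof.* The product is $\alpha$-thick by (T1). Let $n<m$. The class $\mathfrak D_{\alpha+n}$ is obtained from $\mathfrak D_{<\alpha}$ by $n+1$ applications of $[1]$. By (T2) and Lemma 3.7, $G_0\times\dots\times G_{n+1}$ is $\mathfrak D_{\alpha+n}$-thick. So is the whole product, by (T1). ∎

## 4 Cartesian products

Write $\alpha=\lambda+a$ and $\beta=\mu+b$, where $a,b$ are finite and each of $\lambda,\mu$ is zero or a limit. Define
$$\alpha*\beta=\begin{cases}\max(\alpha,\beta)&\text{if }\lambda\ne\mu,\\ a+b&\text{if }\lambda=\mu=0,\\ \lambda+a+b+1&\text{if }\lambda=\mu>0.\end{cases}$$

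**Lemma 4.1.** *If $\mathcal X\in\mathfrak D_\alpha$ and $\mathcal Y\in\mathfrak D_\beta$, then the family $\mathcal X\times\mathcal Y$ of all products of their members is in $\mathfrak D_{\alpha*\beta}$. In particular, $\mathfrak D_{<\lambda}$ is closed under finite products for every limit $\lambda$.*

*Proof.* We use induction on the pair $(\alpha,\beta)$. The case $(0,0)$ is clear. By symmetry, assume $\alpha\ge\beta$ and $\alpha>0$.

Given $r$, take a $(1,r)$-decomposition of $\mathcal X$ over some $\mathcal X'\in\mathfrak D_{\alpha'}$ with $\alpha'<\alpha$. It induces a $(1,r)$-decomposition of $\mathcal X\times\mathcal Y$ over $\mathcal X'\times\mathcal Y\in\mathfrak D_{\alpha'*\beta}$. It remains to check that $\alpha'*\beta<\alpha*\beta$.

- If $\alpha'\ge\lambda$, only the finite part $a$ has decreased, and the inequality is immediate.
- If $\alpha'<\lambda$ and $\mu<\lambda$, then $\alpha'*\beta<\lambda$.
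- If $\alpha'<\lambda=\mu$, then $\alpha'*\beta=\lambda+b<\lambda+a+b+1$. ∎

Call a finitely generated group *sharp* if, for some $\alpha\ge1$, it is $\alpha$-thick and belongs to $\mathfrak D_\alpha$. Its complexity is then $\alpha$, by (T3). For example, $\mathbb Z$ is sharp of complexity 1, by Lemma 3.6.

**Theorem 4.2.** *Let $G_1,\dots,G_n$ be sharp groups, each of complexity 1 or a limit ordinal. Let $\alpha$ be the largest of these complexities, and suppose it occurs $k$ times. Then $G_1\times\dots\times G_n$ is sharp, and*
$$c(G_1\times\dots\times G_n)=\alpha+(k-1).$$

*Proof.* For the lower bound, the product of the $k$ factors of complexity $\alpha$ is $(\alpha+(k-1))$-thick by Corollary 3.8. So is the whole product, by (T1). The upper bound follows by repeated use of Lemma 4.1. ∎

In particular, $\mathbb Z^k$ is sharp of complexity $k$.

## 5 Wreath products

We obtain upper bounds by slicing along a homomorphism. The following is a quantitative form of the fibering argument of [GTY1].

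**Lemma 5.1.** *Let $\lambda$ be a limit ordinal, $G$ a countable group, and $\pi:G\to\mathbb Z^m$ a homomorphism, with $m\ge1$. If every finitely generated subgroup of $\ker\pi$ is in $\mathfrak D_{<\lambda}$, then $G\in\mathfrak D_{\lambda+(m-1)}$.*

*Proof.* We show that the defender can reach $\mathfrak D_{<\lambda}$ in $m$ rounds.

In round $s$, given $r$, he chooses $M\ge1$ bounding the absolute value of the coordinate $\pi_s$ on the ball of radius $r$. He cuts each current space into the slices $kM\le\pi_s<(k+1)M$, coloured by the parity of $k$. In round $m$ he also splits each slice into its components for steps of length at most $r$. Each of these moves is a $(1,r)$-decomposition.

Translate each final piece so that it contains 1. Then $\pi$ maps all the pieces into one finite set $F\subseteq\pi(G)$. Choose a lift $\tau(v)\in G$ of each $v\in F$, with $\tau(0)=1$, and let $\ell$ bound the lengths of these lifts.

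The map $g\mapsto g\,\tau(\pi g)^{-1}$ takes values in $\ker\pi$, fixes 1, and moves points by at most $\ell$. If $r$ is the last challenge, this map therefore sends every piece into the subgroup $H$ generated by the elements of $\ker\pi$ of length at most $r+2\ell$. Thus the family of pieces coarsely embeds in $H$. As $H$ is finitely generated, it lies in $\mathfrak D_{<\lambda}$. ∎

**Theorem 5.2.** *If $G$ is sharp, then $G\wr\mathbb Z$ is sharp, and $c(G\wr\mathbb Z)=c(G)+\omega$.*

*Proof.* Let $\alpha=c(G)$.

For the upper bound, consider the projection $G\wr\mathbb Z\to\mathbb Z$. A finitely generated subgroup of its kernel lies in a finite power of $G$. It therefore belongs to $\mathfrak D_{<\alpha+\omega}$ by Lemma 4.1, and Lemma 5.1 applies.

For the lower bound, $G\wr\mathbb Z$ contains $G^{m+1}$ for every $m$. By Corollary 3.8 and (T1), it is $(\alpha+m)$-thick for every $m$, hence $(\alpha+\omega)$-thick. ∎

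Theorems 4.2 and 5.2 determine the complexity of every group built from $\mathbb Z$ by finite products and the operation $G\mapsto G\wr\mathbb Z$. In particular, they settle the question of Guentner, Tessera and Yu.

**Theorem 5.3.** *For $n,m\ge1$, we have $c(W_{n+1}^{\,m})=\omega\cdot n+(m-1)$. Moreover, $c\big(\bigoplus_nW_n\big)=\omega^2$.*

*Proof.* By Theorem 5.2 and induction, $W_{n+1}$ is sharp of complexity $\omega\cdot n$. Theorem 4.2 gives the first formula.

The direct sum contains every $W_{n+1}$, so it is not in $\mathfrak D_{<\omega^2}$. Its finitely generated subgroups are in $\mathfrak D_{<\omega^2}$ by Lemma 4.1. Lemma 5.1, applied to the trivial homomorphism to $\mathbb Z$, puts the direct sum in $\mathfrak D_{\omega^2}$. ∎

## 6 Groups of any countable complexity

To pass an arbitrary limit ordinal, we must place countably many groups inside one finitely generated group without raising the complexity too far. We use a version of the classical embeddings of Neumann–Neumann [NN] and Hall [H].

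**Lemma 6.1.** *Let $H_1,H_2,\dots$ be nontrivial finitely generated groups. There are a 2-generated group $E$ and a homomorphism $\pi:E\to\mathbb Z$ such that:*

1. *every finitely generated subgroup of $\ker\pi$ embeds in a finite product of copies of the groups $H_i$ and of cyclic groups;*
2. *every $H_i$ coarsely embeds in $E$.*

*Proof.* Let $K=\bigoplus H_i$. Concatenate finite generating lists of the $H_i$ into a sequence $k_0,k_1,\dots$. Define $u:\mathbb Z\to K$ by $u(2^a)=k_a$ and $u=1$ elsewhere. Let $E$ be the subgroup of the unrestricted wreath product $K^{\mathbb Z}\rtimes\mathbb Z$ generated by $u$ and the shift, and let $\pi$ be the projection to $\mathbb Z$.

The kernel of $\pi$ is generated by the translates $u_p=u(\cdot+p)$. The function $u_p$ is trivial outside $S_p=\{2^a-p:a\ge0\}$. A nonzero integer is a difference of two powers of 2 in at most one way. Hence $|S_p\cap S_q|\le1$ for $p\ne q$.

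(1) Let $P\subset\mathbb Z$ be finite, and let $D$ be the finite set of points lying in at least two of the sets $S_p$, $p\in P$. Restriction to $D$ maps $\langle u_p:p\in P\rangle$ into a finite product of copies of the $H_i$. Restriction to $\mathbb Z\setminus D$ has finitely generated abelian image, because the generators have disjoint supports there. Together, the two restrictions are injective.

(2) Let $H=H_i$ be generated by the elements $k_a$, $a\in I$, and let $\tilde H=\langle u_{2^a}:a\in I\rangle$. The sets $S_{2^a}$ meet pairwise only at 0, where $u_{2^a}$ takes the value $k_a$. As in (1), $\tilde H$ is thus a subgroup of $H\times A$ for some finitely generated abelian group $A$, and it projects onto $H$.

Let $B=\tilde H\cap A$. Choose a subgroup $C\le A$ such that $B\cap C=1$ and $BC$ has finite index in $A$. Then $\tilde H\cap(H\times C)$ projects injectively to $H$. Since $B\le\tilde H$, its image equals that of $\tilde H\cap(H\times BC)$, which has finite index in $H$. So a subgroup of finite index in $H$ embeds in $E$. ∎

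**Theorem 6.2.** *For every countable ordinal $\alpha\ge1$, there is a finitely generated elementary amenable group $E_\alpha$ that is sharp of complexity $\alpha$. These groups satisfy*
$$c(E_\alpha\times E_\beta)=\alpha*\beta,$$
*so the bound of Lemma 4.1 is optimal for all countable $\alpha,\beta\ge1$.*

*Proof.* We use induction on $\alpha$. For finite $n$, let $E_n=\mathbb Z^n$.

For a limit $\lambda$, let $E_\lambda$ be the group that Lemma 6.1 associates with the groups $E_\alpha$, $1\le\alpha<\lambda$. By part (2) and (T1), it is $\lambda$-thick. By part (1) and Lemmas 4.1 and 5.1, it lies in $\mathfrak D_\lambda$. Part (1) also shows that $\ker\pi$ is a direct union of elementary amenable groups, so $E_\lambda$ is elementary amenable.

For finite $m$, let $E_{\lambda+m}=E_\lambda^{\,m+1}$. It is sharp of complexity $\lambda+m$ by Theorem 4.2. The same theorem gives the formula for $E_\alpha\times E_\beta$. ∎

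## 7 Applications

### 7.1 Measuring solvable groups

**Theorem 7.1.** *For $k\ge1$, the complexities of finitely generated solvable groups of derived length at most $k$ are exactly the ordinals below $\omega\cdot k$.*

*Proof.* All these values occur, among the groups $\mathbb Z^m$ with $m\ge0$ and $W_{n+1}^{\,m}$ with $1\le n<k$.

We prove the upper bound by induction on $k$. It is clear for $k=1$. For $k\ge2$, let $G$ be such a group, and choose $\pi:G\to\mathbb Z^m$ with $m\ge1$ whose kernel contains the derived subgroup with finite index.

A finitely generated subgroup of $\ker\pi$ has a subgroup of finite index and derived length at most $k-1$. It therefore lies in $\mathfrak D_{<\omega\cdot(k-1)}$. Lemma 5.1 gives $c(G)\le\omega\cdot(k-1)+(m-1)<\omega\cdot k$. ∎

### 7.2 The weak hierarchy

In *weak* FDC [GTY1], the defender may use any finite number of colours in a round, provided he announces it before the challenge. The corresponding hereditary classes are
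$$w\mathfrak D_0=\mathfrak D_0,\qquad w\mathfrak D_\alpha=\bigcup_d\,(w\mathfrak D_{<\alpha})^{[d]}.$$
Write $c_w$ for the associated complexity. It also takes every countable value.

**Theorem 7.2.** *Let $L_0=\mathbb Z$, and let $L_\gamma=E_{\omega\cdot\gamma}$ for countable $\gamma\ge1$. Then $c_w(L_\gamma)=1+\gamma$.*

*Proof.* Lemma 2.2 and induction on $\gamma$ give $\mathfrak D_{\omega\cdot\gamma+n}\subseteq w\mathfrak D_{1+\gamma}$ for all finite $n$. This proves the upper bound.

For the lower bound, we show by induction on $\gamma$ that $L_\gamma$ is $w\mathfrak D_\beta$-thick for all $\beta<1+\gamma$. This suffices by (T3). The case $\beta=0$ is Lemma 3.6.

Otherwise $\beta=1+\gamma'$ with $\gamma'<\gamma$. By induction and (T2), $L_{\gamma'}$ is $w\mathfrak D_{<\beta}$-thick. By Lemma 3.7, $L_{\gamma'}^{\,d+1}$ is $(w\mathfrak D_{<\beta})^{[d]}$-thick for each $d$. This power is one of the groups $E_\alpha$ with $\alpha<\omega\cdot\gamma$, so it coarsely embeds in $L_\gamma$. We conclude by (T1) and (T2). ∎

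## 8 Conclusion

Theorem 5.3 shows that the bound $\omega^2$ of Guentner, Tessera and Yu cannot be lowered. Theorems 6.2 and 7.2 show that the strong and weak hierarchies are both strict at every countable level, even among finitely generated elementary amenable groups.

Our lower bounds need direct products inside the group. They leave open the value of $c(\mathbb Z\wr\mathbb Z^m)$ for $m\ge2$, which we only place between $\omega$ and $\omega+(m-1)$. They also do not decide whether weak FDC implies FDC.
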